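\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb,enumitem,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\vs}{vs}
\DeclareMathOperator{\ivs}{ivs}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\floor}[1]{\lfloor #1\rfloor}
\newcommand*{\ceil}[1]{\lceil #1\rceil}
\newenvironment{poc}{\begin{proof}[Proof of Claim]}{\end{proof}}

\title{When an independent set is the cheapest way to save a colour:\\ an explicit threshold and a linear range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When can a smallest set of vertices whose deletion lowers the chromatic number be chosen to be independent? For graphs of sufficiently large maximum degree $\Delta$, Cambie, Haslegrave and Kang located the least chromatic number that guarantees this to within two values, both close to $\Delta-\sqrt\Delta$. We determine it exactly for every $\Delta\ge10^8$, and we go past the square-root barrier. For graphs with no induced $K_{1,s+1}$, where $s\ge10^4$, we determine the threshold to within two values, and exactly for most $\Delta$; for fixed $s$ it is $\bigl(1-\frac{s-2}{s^2-s-1}\bigr)\Delta+O(1)$. The main step is a short proof of a stability form of Brooks' theorem that has explicit constants and applies in a linear range of chromatic numbers.
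\end{abstract}

\section{Introduction}
How many vertices must be deleted from a graph $G$ before its chromatic number drops, and are more needed if they have to be pairwise non-adjacent? The two minima are the \textit{chromatic vertex stability number} $\vs_\chi(G)$ and the \textit{independent chromatic vertex stability number} $\ivs_\chi(G)$ of Akbari et al.~\cite{ABKM}. Let $f(\Delta)$ be the least integer such that $\vs_\chi(G)=\ivs_\chi(G)$ for all graphs $G$ with maximum degree $\Delta$ and $\chi(G)\ge f(\Delta)$.

Akbari et al.\ proved that $f(\Delta)\le\Delta$. Cambie, Haslegrave and Kang~\cite{CHK} showed that equality holds for $3\le\Delta\le10$, and that
\[f(\Delta)\in\{\Delta+1-k_\Delta,\ \Delta+2-k_\Delta\}\]
for sufficiently large $\Delta$, where $k_\Delta$ is the largest $k$ with $(k+1)(k+2)\le\Delta$. Their upper bound rests on a theorem of Molloy and Reed~\cite{MR}, by which critical graphs with $\chi\ge\Delta+2-k_\Delta$ are small. It inherits two limitations from that theorem: it comes with no explicit bound on $\Delta$, and it says nothing once $\Delta-\chi$ exceeds $\sqrt\Delta$. Their extremal examples contain induced stars with about $\sqrt\Delta$ leaves, which suggests the following.

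\begin{question}\label{q:stars}
Are large induced stars the only reason why the equality $\vs_\chi=\ivs_\chi$ breaks down at $\chi\approx\Delta-\sqrt\Delta$?
\end{question}

We answer Question~\ref{q:stars} affirmatively, and find how the threshold depends on the size of the star. Define $f_s(\Delta)$ in the same way as $f(\Delta)$, but for graphs with no induced $K_{1,s+1}$, so that $f_s(\Delta)=f(\Delta)$ when $s\ge\Delta$. Put
\[g_s(d)=(s+1)(d+1)+\left\lfloor\frac d{s-2}\right\rfloor.\]

\begin{theorem}\label{thm:summary}
Let $\Delta\ge10^8$ and $s\ge10^4$ be integers.
\begin{enumerate}
\item $f(\Delta)=\Delta+3-\floor{\sqrt{\Delta+2}}$.
\item If $(s+1)(s-2)>\Delta$, then $f_s(\Delta)=f(\Delta)$.
\item If $(s+1)(s-2)\le\Delta$, and $D$ is the largest integer with $g_s(D)\le\Delta$, then
\[\Delta-D\le f_s(\Delta)\le\Delta+1-D.\]
The upper bound is attained whenever $g_s(D+1)\notin\{\Delta+1,\Delta+2\}$.
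\end{enumerate}
\end{theorem}

The last condition fails for at most two of any $s+1$ consecutive values of $\Delta$. For fixed $s$ we obtain $f_s(\Delta)=\bigl(1-\frac{s-2}{s^2-s-1}\bigr)\Delta+O(1)$, so equality persists over a range of chromatic numbers of length linear in $\Delta$. Our upper bounds hold in a stronger form (Theorem~\ref{thm:main}). It is enough to exclude independent sets of size $s+1$ that are joined to a clique on at least $0.98\Delta$ vertices, and one may ask to save any number of colours within the same range.

In place of the Molloy--Reed theorem we prove a bound on the order of critical graphs that is explicit and remains valid in the linear range (Theorem~\ref{thm:critical}). Its proof follows the scheme of Reed~\cite{Reed}: separate the near-cliques from the vertices with sparse neighbourhoods, and colour partially at random so that the latter see repeated colours. Related decompositions of critical graphs appear in~\cite{Rab}. Colouring a near-clique according to a fixed partition into independent sets is an idea from~\cite{MR}, and we choose the partition much as in~\cite{LR}. Our random colouring uses priorities, as in~\cite{PS,HJK,Chen}. We complete the cliques by exchanges along independent transversals, a method developed for strong colouring by Haxell~\cite{Hax04} and by Aharoni, Berger and Ziv~\cite{ABZ}. Two further ingredients keep the proof short. One is a deletion rule which prevents any random colour from blocking a clique. The other is an order of colouring in which each class of the partition that is not a single clique vertex is accommodated using one fresh colour.

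In Section~\ref{sec:upper} we derive the upper bounds from Theorem~\ref{thm:critical}, which is then proved in Sections~\ref{sec:structure} and~\ref{sec:colouring}. Section~\ref{sec:lower} contains the construction for the lower bounds. In Section~\ref{sec:end} we deduce Theorem~\ref{thm:summary} and say which cases remain open.

\section{An upper bound for the threshold functions}\label{sec:upper}
Throughout Sections~\ref{sec:upper}--\ref{sec:colouring}, we fix integers $\Delta\ge10^8$ and $d\ge0$, put
\[c=\Delta-d,\qquad\kappa=\Delta/10^4,\]
and consider only graphs of maximum degree at most $\Delta$. A neighbour of a set is a vertex adjacent to at least one of its members, and $\vee$ denotes the join. We use two conditions on a graph $G$.
\begin{enumerate}[label=(\Alph*)]
\item For some integer $s\ge10^4$ with $g_s(d)\le\Delta$, the graph $G$ has no induced $K_m\vee(s+1)K_1$ with $m\ge0.98\Delta$.
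\item We have $c\ge(d+1)(d+2)$, and $G$ has no induced $K_{c-1}\vee(d+2)K_1$.
\end{enumerate}
Both pass to induced subgraphs. The first gives $d+1\le\Delta/(s+1)$ and the second gives $d+1\le\sqrt\Delta$, so in either case
\begin{equation}\label{eq:kappa}
d+1\le\kappa,\qquad\text{that is,}\qquad\Delta-\kappa\le c-1.
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that $G$ satisfies \textup{(A)}, or that $c\ge(d+1)(d+2)$. If $\chi(G)\le c+t$, where $t\ge1$, then some smallest set $U$ with $\chi(G-U)\le c$ is a union of $t$ independent sets. In particular, if $\chi(G)=c+1$, then $\vs_\chi(G)=\ivs_\chi(G)$.
\end{theorem}

A graph is \textit{$(c+1)$-critical} if it is not $c$-colourable but all its proper induced subgraphs are. Such a graph has minimum degree at least $c$.

\begin{theorem}\label{thm:critical}
A $(c+1)$-critical graph satisfying \textup{(A)} or \textup{(B)} has at most $1.001\Delta$ vertices.
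\end{theorem}

The graph excluded in (B) is a \textit{reducer} in the terminology of Molloy and Reed~\cite{MR}, whose work covers case (B) when $\Delta$ is sufficiently large. What is new here is case (A) and the explicit bound on $\Delta$. We also need a theorem of Haxell.

\begin{theorem}[\cite{Hax01}]\label{thm:Haxell}
Let the vertices of a graph be partitioned into non-empty parts of size at least $2b$. If each vertex has at most $b$ neighbours outside its own part, then some independent set contains exactly one vertex of each part.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $G$ satisfies (A) or (B). Here we adapt the argument of~\cite{CHK}. Call a vertex set \textit{critical} if it induces a $(c+1)$-critical graph. By Theorem~\ref{thm:critical}, critical sets have size at most $1.001\Delta$. If two of them share a vertex, they share at least $2c-\Delta\ge0.9998\Delta$ of its neighbours. Hence intersecting is an equivalence relation on critical sets. Call the union of an equivalence class a \textit{cluster}; distinct clusters are disjoint.

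Let $C$ be a cluster and let $A\subseteq C$ be critical. Every critical subset of $C$ has at most $0.0012\Delta$ vertices outside $A$, so each vertex of $C\setminus A$ has at least $0.99\Delta$ neighbours in $A$. At most $d\abs A$ edges leave $A$, and therefore $\abs C\le\abs A+2d\le1.002\Delta$. Write $\chi(G[C])=c+t_C$, so that $1\le t_C\le\min\{t,d+1\}$, and fix an optimal colouring of $G[C]$. At least $2c-\abs C\ge0.99\Delta$ vertices of $C$ form colour classes on their own, and each has at most $d$ neighbours outside $C$.

For $i=1,\dots,t$ in turn, Theorem~\ref{thm:Haxell} gives an independent set consisting of one such vertex, not chosen before, from each cluster with $t_C\ge i$. Let $U$ be the union of these sets. Each $G[C\setminus U]$ is $c$-colourable, so $G-U$ contains no critical set and is $c$-colourable. Any set whose deletion leaves a $c$-colourable graph has at least $t_C$ vertices in each cluster $C$, so $U$ is smallest possible.

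It remains to treat the case in which $c\ge(d+1)(d+2)$ and $G$ has a clique $Q$ of size $c-1$ joined to an independent set $I$ of size $d+2$. We use induction on the order of $G$. The vertices of $Q$ have no neighbours outside $Q\cup I$, and those of $I$ have at most $d+1$ each. Form $G'$ by deleting $Q$ and identifying $I$ to a single vertex $z$. Then $z$ has degree at most $c$, so $\Delta(G')\le\Delta$ and $\chi(G')\le c+t$. Let $U'$ be the set which the theorem gives for $G'$.

Suppose that $G-U$ is $c$-colourable. If $U$ misses $Q\cup I$, then $I$ is monochromatic in every $c$-colouring of $G-U$, so $G'-U$ is $c$-colourable. Otherwise, deleting $(U\setminus(Q\cup I))\cup\{z\}$ makes $G'$ $c$-colourable. In both cases $\abs U\ge\abs{U'}$.

If $z\notin U'$, then $G-U'$ is $c$-colourable and we are done. If $z\in U'$, fix a $c$-colouring of $G'-U'$. Since $(d+2)\binom{d+1}2<\binom c2$, there are two colours such that no vertex of $I$ sees both. Use these on $I$, and use the other $c-2$ colours on $Q\setminus\{x\}$, for any $x\in Q$. As $x$ has no neighbour in $U'\setminus\{z\}$, the set $(U'\setminus\{z\})\cup\{x\}$ is as required.
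\end{proof}

\section{Near-cliques in a critical graph}\label{sec:structure}
In this section and the next, $H$ is a counterexample to Theorem~\ref{thm:critical}. We start with a greedy argument of the kind used in~\cite{Reed}. A \textit{non-edge} is a pair of distinct non-adjacent vertices.

\begin{lemma}\label{lem:pairs}
Let $Y$ be a set of vertices, each non-adjacent to at most $a$ other vertices of $Y$, and let $m\ge1$ be an integer. Then $H$ does not have $m$ disjoint non-edges, each with at most $c-m$ neighbours outside $Y$ and at least $a+2m+\kappa+\kappa\abs Y/m$ common neighbours in $Y$.
\end{lemma}
\begin{proof}
Suppose it does, and let $P$ be their union. Colour $H-(Y\cup P)$ with $c$ colours. We can extend this greedily so that each of the $m$ pairs is monochromatic and different pairs have different colours.

Let $Y'$ consist of the vertices of $Y\setminus P$ that are common neighbours of at least $\kappa$ of the pairs. Counting incidences between the pairs and their common neighbours in $Y$ gives
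\[m(a+2m+\kappa)+\kappa\abs Y\le m(\abs{Y'}+2m)+\kappa\abs Y,\]
so $\abs{Y'}\ge a+\kappa$. Each vertex of $Y\setminus(P\cup Y')$ thus has at least $\kappa$ neighbours in $Y'$, and by \eqref{eq:kappa} we can colour these vertices greedily while $Y'$ is uncoloured. A vertex of $Y'$ never sees more than $\Delta-\kappa$ colours, so we can finish greedily. This is a $c$-colouring of $H$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:attach}
Let $\beta\in\{0.1,0.5\}$, let $K$ be a clique of size at least $0.91\Delta$, and let $B$ be a set of vertices outside $K$, each with at least $\beta\Delta$ neighbours in $K$. If $K$ is a largest clique in $K\cup B$, then $\abs B<2.4\kappa/\beta$.
\end{lemma}
\begin{proof}
Put $m=\ceil{1.2\kappa/\beta}\le0.0013\Delta$. Take a maximal family of disjoint non-edges in $K\cup B$, each containing a vertex adjacent to all but at most $2m$ vertices of $K$. Each of them has at most $0.99\Delta+2m\le c-m$ neighbours outside $K$, and its number of common neighbours in $K$ is at least
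\[\beta\Delta-2m\ge2m+\kappa+\kappa(\Delta+1)/m.\]
By Lemma~\ref{lem:pairs} with $Y=K$ and $a=0$, the family has at most $m-1$ members. By maximality, an uncovered vertex of $B$ is adjacent to every uncovered vertex of $K$, and so to all but at most $2m$ vertices of $K$. By maximality again, the uncovered vertices of $K\cup B$ form a clique. Hence $\abs B\le2(m-1)<2.4\kappa/\beta$.
\end{proof}

Call a clique \textit{large} if it has at least $0.985\Delta+1$ vertices. Each vertex of a large clique has at most $0.015\Delta$ neighbours outside it.

\begin{proposition}\label{prop:decomp}
There is a family of disjoint large cliques $K_i$ with the following properties, where $X_i$ is the set of vertices with more than $\Delta/2$ neighbours in $K_i$, and $B_i$ is the set of vertices outside $K_i$ with at least $0.1\Delta$ neighbours in $K_i$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\abs{B_i}<24\kappa$ and $\abs{X_i\setminus K_i}<4.8\kappa$ for every $i$.
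\item If $v$ lies in no $X_i$, then $N(v)$ contains at least $0.01\Delta^2$ non-edges.
\end{enumerate}
\end{proposition}
\begin{proof}
We first find the large cliques.
\begin{claim}\label{clm:dense}
If $N(v)$ contains fewer than $0.01\Delta^2$ non-edges, then $v$ lies in a large clique.
\end{claim}
\begin{poc}
Let $Y$ consist of the vertices of $N(v)$ that are non-adjacent to at most $\Delta/4$ other vertices of $N(v)$. Then $\Delta\ge\abs Y\ge c-0.08\Delta\ge0.9199\Delta$. A non-edge in $Y$ has at least $0.41\Delta$ common neighbours in $Y$ and at most $0.67\Delta$ neighbours outside $Y$. By Lemma~\ref{lem:pairs} with $a=\Delta/4$ and $m=\ceil{10\kappa}$, a maximal family of disjoint non-edges in $Y$ covers fewer than $20\kappa$ vertices. The remaining vertices of $Y$ form a clique.

Thus a largest clique $K$ in $N(v)\cup\{v\}$ has at least $0.91\Delta$ vertices, and it contains $v$. By Lemma~\ref{lem:attach}, fewer than $24\kappa$ vertices of $N(v)\setminus K$ have at least $0.1\Delta$ neighbours in $K$. Each of the others has more than $0.81\Delta$ non-neighbours in $K$, so there are fewer than $0.0124\Delta$ of them. Hence $\abs K\ge c+1-24\kappa-0.0124\Delta\ge0.985\Delta+1$.
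\end{poc}

Choose the cliques $K_i$ one at a time, each as a largest clique disjoint from the previous ones, for as long as this gives a large clique. Two large cliques that meet lie in one closed neighbourhood, and so share at least $0.97\Delta+1$ vertices. It follows that every large clique meets exactly one $K_i$, that it is contained in $X_i$, and that it has at most $\abs{K_i}$ vertices. With Claim~\ref{clm:dense} this gives (ii).

Counting the edges leaving $K_i$ gives $\abs{B_i}<0.16\Delta$, so every large clique in $K_i\cup B_i$ meets $K_i$. Hence $K_i$ is a largest clique in $K_i\cup B_i$. Applying Lemma~\ref{lem:attach} to $B_i$ and to $X_i\setminus K_i$ gives (i).
\end{proof}

Fix such a family, and call the sets $X_i$ \textit{blocks}. They are disjoint, and $K_i\subseteq X_i$. Each block has at most $1.001\Delta$ vertices, so it is a proper subset of $V(H)$ and is $c$-colourable. In particular $\abs{K_i}\le\Delta$. The next proposition is the only place where we use more of (A) or (B) than \eqref{eq:kappa}.

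\begin{proposition}\label{prop:classes}
Each block $X_i$ has a partition into at most $c$ independent sets, called classes, of the following form. The classes are the single vertices of a set $Q_i\subseteq K_i$ with $\abs{Q_i}\ge0.984\Delta$, and sets $Z_1,\dots,Z_j$ with $j<4.8\kappa$. Moreover, for some $j'$ with $0\le j'\le0.04\kappa$, the number of neighbours of $Z_r$ outside $X_i$ is at most $c-1-r$ if $r\le j'$, and at most $0.52\Delta$ if $r>j'$.
\end{proposition}
\begin{proof}
We drop the index $i$. Partition $X$ into at most $c$ independent sets so as to minimise the sum of the squares of their sizes and, subject to this, the number of singleton classes in $K$. Let $Q$ be the union of the singleton classes in $K$, and list the other classes as $Z_1,\dots,Z_j$ in non-increasing order of size. Each $Z_r$ contains a vertex of $X\setminus K$ and at most one vertex of $K$. So $j<4.8\kappa$ and $\abs Q\ge\abs K-j\ge0.984\Delta$.

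A vertex in a class of size $p$ has a neighbour in every class of size at most $p-2$, as otherwise moving it there would reduce the sum of squares. In particular, classes of size at least $3$ are completely joined to all singleton classes. A class $\{y,y'\}$ of size $2$ has a member adjacent to all of $Q$. This is clear if the class meets $K$. If it does not, and $y$ is not adjacent to some $x\in Q$, then the classes $\{x,y\}$ and $\{y'\}$ would give a better partition.

Every vertex of $X$ has fewer than $\Delta/2$ neighbours outside $X$, and a vertex adjacent to all of $Q$ has at most $0.016\Delta$. Hence a class of size at most $25$ has at most $0.52\Delta$ neighbours outside $X$. Let $j'$ be the number of classes of size at least $26$. We may assume that $j'\ge1$.

Splitting a vertex off $Z_1$ reduces the sum of squares by at least $50$, so there are exactly $c$ classes. Moreover, every singleton has a neighbour in every other class of size at most $2$. Otherwise we could merge the two, increasing the sum by at most $4$, and then split $Z_1$. Counting the neighbours of a vertex of $Q$ now gives
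\begin{equation}\label{eq:sum}
\sum_{r:\,\abs{Z_r}\ge3}(\abs{Z_r}-1)\le\Delta-(c-1)=d+1.
\end{equation}
In particular $j'\le(d+1)/25\le0.04\kappa$.

Fix $r\le j'$, put $p=\abs{Z_r}$, and let $n$ be the number of neighbours of $Z_r$ outside $X$. We must show that $n+r\le c-1$. Let $\mathcal Z$ be the family of other classes of size at least $p-1$, and put $h=\abs{\mathcal Z}$. By \eqref{eq:sum},
\begin{equation}\label{eq:h}
(h+1)(p-2)\le d.
\end{equation}
Each of the other classes outside $\mathcal Z$ receives at least $p$ edges from $Z_r$. Also, $r-1$ is at most the number of classes in $\mathcal Z$ of size at least $p$. Writing $e(Z_r,Z)$ for the number of edges between $Z_r$ and $Z$, we obtain
\begin{equation}\label{eq:n}
n+r\le p(d+1)+1+\sum_{Z\in\mathcal Z}\bigl(p-e(Z_r,Z)+\mathbf 1_{\abs Z\ge p}\bigr).
\end{equation}

\textbf{Case (A)}: The classes of size at least $3$ are joined to $Q$, so their union has no independent set of size $s+1$. Thus $p\le s$, and $e(Z_r,Z)\ge p+\abs Z-s$ for $Z\in\mathcal Z$. Each term of the sum in \eqref{eq:n} is therefore at most $s-p+1$. If $p=s$, then \eqref{eq:h} gives
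\[n+r\le s(d+1)+\floor{d/(s-2)}=g_s(d)-(d+1)\le c-1.\]
If $p<s$, then $1+h(s-p+1)\le2(h+1)(s-p)\le d(s-p)$ by \eqref{eq:h}, so $n+r\le s(d+1)\le c-1$.

\textbf{Case (B)}: By \eqref{eq:sum} we have $p\le d+2$. Suppose that $p=d+2$, so that the count giving \eqref{eq:sum} is tight. Then no other class has size at least $3$, and no vertex of $Q$ is adjacent to both members of a class of size $2$. But one member of such a class is adjacent to all of $Q$, and the other has a neighbour in $Q$. So all the other classes are singletons, and $X$ induces $K_{c-1}\vee(d+2)K_1$, contrary to (B). Hence $26\le p\le d+1$. By \eqref{eq:h}, the sum in \eqref{eq:n} is at most $h(p+1)\le2h(p-2)\le2(d+2-p)$, and so
\[n+r\le(d+1)(d+2)+1-(d-1)(d+2-p)\le c-1.\qedhere\]
\end{proof}

\section{Colouring a large critical graph}\label{sec:colouring}
Fix a partition of each block as in Proposition~\ref{prop:classes}. We call $Q_i$ the \textit{core} of $X_i$, and the vertices of $X_i\setminus Q_i$ \textit{exceptional}. A class $Z_r$ is \textit{heavy} if $r\le j'$, and \textit{light} otherwise. Let $S$ be the set of vertices in no block, let $W=S\cup\bigcup_iQ_i$, and put $q=\floor{\Delta/5}$.

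\begin{proposition}\label{prop:random}
There is a proper colouring of a subset of $W$ with colours $1,\dots,q$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item for each $i$ and each colour $\gamma$, at most $0.75\Delta$ vertices of $K_i$ have a neighbour of colour $\gamma$ outside $K_i$;
\item if $v\in S$ has fewer than $6\kappa$ exceptional neighbours, then at least $1.1\kappa$ colours appear at least twice on $N(v)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $y\in W$, put $w_i(y)=\abs{N(y)\cap K_i}/\Delta$ if $y\notin K_i$, and $w_i(y)=0$ if $y\in K_i$. Then
\begin{equation}\label{eq:weights}
w_i(y)\le\tfrac12,\qquad\sum_iw_i(y)\le1,\qquad\sum_{y\in W}w_i(y)\le0.015\Delta.
\end{equation}
In each round $\gamma=1,\dots,q$, give every vertex of $W$ a label chosen uniformly from $[0,\Delta]$, all choices being independent. A vertex is \textit{active} in a round if its label is at most $1$. We give $y$ the colour $\gamma$ if $\gamma$ is the first round in which $y$ is active and, in that round,
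\begin{enumerate}[label=(\alph*)]
\item the label of $y$ is smaller than that of each of its neighbours in $W$, and
\item for every $i$, the sum of $w_i(z)$ over all active $z$ with $w_i(z)\le w_i(y)$ is at most $0.75$.
\end{enumerate}
By (a) the colouring is proper. Property (i) always holds: apply (b) to a vertex $y$ of colour $\gamma$ for which $w_i(y)$ is largest.

Fix a vertex $v$ as in (ii). Let $\Gamma$ be the set of non-edges in $N(v)\cap W$ that are not contained in any $B_i$.

\begin{claim}\label{clm:Gamma}
$\abs\Gamma\ge0.0089\Delta^2$.
\end{claim}
\begin{poc}
At most $6\kappa\Delta=0.0006\Delta^2$ pairs in $N(v)$ contain an exceptional vertex. So it is enough to find $0.0095\Delta^2$ non-edges in $N(v)$ that are contained in no $B_i$.

Suppose that $v$ has at least $0.05\Delta$ neighbours in some $K_i$. None of them lies in any $B_{i'}$. As $v\notin X_i$, each of them has at least $c-\Delta/2-0.015\Delta\ge0.48\Delta$ non-neighbours in $N(v)\setminus K_i$, which gives enough non-edges.

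Otherwise, consider a vertex $u\in N(v)$ that lies in exactly $m\ge1$ of the sets $B_i$. It has at least $0.05m\Delta$ neighbours outside $N(v)\cup\{v\}$, and so it lies in at least $0.05m\Delta-d\ge0.0499m\Delta$ non-edges of $N(v)$. Fewer than $24m\kappa=0.0024m\Delta$ of these are contained in some $B_i$. Summing over $u$, at most $5\%$ of the non-edges of $N(v)$ are contained in some $B_i$, and Proposition~\ref{prop:decomp}(ii) completes the proof.
\end{poc}

\begin{claim}\label{clm:pair}
Fix a round and a pair $\{u,u'\}\in\Gamma$. With probability at least $0.15/\Delta^2$, the vertices $u,u'$ are active, have the two smallest labels in $N(v)\cap W$, and both satisfy \textup{(a)} and \textup{(b)}.
\end{claim}
\begin{poc}
Let $\mathcal E$ be the event described, but without (b). Suppose that $u,u'$ have labels $a<b\le1$ respectively. Then $\mathcal E$ asks that at most $2(\Delta-1)$ other labels, in $N(v)\cup N(u')$, exceed $b$, and that at most $\Delta-1$ further labels, in $N(u)$, exceed $a$. Since $(1-x/\Delta)^{\Delta-1}\ge e^{-x}$ for $0\le x\le1$,
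\[\mathbb P(\mathcal E)\ge\frac2{\Delta^2}\int_0^1\!\!\int_0^be^{-a-2b}\,\mathrm da\,\mathrm db=\frac{(1-e^{-2})-\frac23(1-e^{-3})}{\Delta^2}>\frac{0.23}{\Delta^2}.\]

Condition on $\mathcal E$ and on the labels of $u$ and $u'$. This only imposes lower bounds on the other labels individually. So the other vertices are active independently, each with probability at most $1/\Delta$. Fix $i$ and put $x=w_i(u)$. We show that the inequality in (b) fails for $u$ and $i$ with probability at most $0.17x$.

Let $L$ be the sum of $w_i(z)$ over the active $z\notin B_i\cup\{u,u'\}$ with $w_i(z)\le x$. By \eqref{eq:weights}, $L$ has mean at most $0.015$ and variance at most $0.015\min\{x,0.1\}$. If $x<0.1$, then failure requires $L>0.55$. By Chebyshev's inequality this has probability at most $0.015x/0.535^2\le0.17x$.

If $0.1\le x\le0.5$, then $u\in B_i$, so $u'\notin B_i$ and $w_i(u')<0.1$. Failure now requires that another vertex of $B_i$ is active or that $L>0.65-x$. This has probability at most
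\[0.0024+\frac{0.0015}{(0.635-x)^2}\le0.17x.\]
Indeed, the left side is convex on $[0.1,0.5]$, and it is less than $0.008$ at $x=0.1$ and less than $0.085$ at $x=0.5$.

Summing over $i$ and using \eqref{eq:weights}, $u$ violates (b) with probability at most $0.17$, and the same holds for $u'$. The claim follows since $0.23\cdot0.66>0.15$.
\end{poc}

Call a pair in $\Gamma$ \textit{spoiled} once one of its vertices has been active. The vertices of $W$ are active in at least one round independently, each with probability $1-(1-1/\Delta)^q\le0.182$. The number of pairs ever spoiled is at most the sum of the degrees in $\Gamma$ of these vertices. This sum has mean at most $0.364\abs\Gamma$, and the squares of all the degrees add up to at most $2\Delta\abs\Gamma$. By Hoeffding's inequality and Claim~\ref{clm:Gamma}, the probability that more than $0.4\abs\Gamma$ pairs are ever spoiled is at most $\exp(-0.036^2\abs\Gamma/\Delta)\le e^{-0.1\kappa}$.

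Call round $\gamma$ \textit{good} if colour $\gamma$ appears at least twice on $N(v)$, or if more than $0.4\abs\Gamma$ pairs were spoiled before that round. The events of Claim~\ref{clm:pair} for different pairs are disjoint. So, whatever happened in earlier rounds, a round is good with probability at least $0.6\cdot0.0089\cdot0.15>0.0008$. The number of good rounds therefore dominates a binomial variable with mean $0.0008q\in[1.59\kappa,1.6\kappa]$. By Chernoff's bound it is less than $1.1\kappa$ with probability at most $\exp(-0.49^2\kappa/3.2)\le e^{-0.07\kappa}$. Altogether, (ii) fails at $v$ with probability at most $2e^{-0.07\kappa}$.

The colour of a vertex is determined by the labels within distance $3$ of it, so failure at $v$ is determined by the labels within distance $4$ of $v$. It is thus mutually independent of all but fewer than $\Delta^9$ of the other failure events. For $\Delta\ge10^8$ we have $e\cdot2e^{-0.07\kappa}\Delta^9<1$, so the Lov\'asz Local Lemma~\cite{EL} gives an outcome with no failure.
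\end{proof}

We now extend this partial colouring, introducing one colour at a time.

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
We obtain a contradiction by colouring $H$ with $c$ colours. Start with the colouring of Proposition~\ref{prop:random}. For $\gamma=1,\dots,q$ in turn, consider the cores on which $\gamma$ does not appear. A core is a clique, so at most $q$ of its vertices are coloured. Each of these cores therefore has at least
\[0.984\Delta-0.75\Delta-q\ge2\cdot0.015\Delta\]
uncoloured vertices with no neighbour of colour $\gamma$. By Theorem~\ref{thm:Haxell} we can properly give colour $\gamma$ to one such vertex in each of them. Afterwards every core has exactly $q$ coloured vertices.

We now perform steps $\gamma=q+1,\dots,c$. After step $\gamma$ we shall have a proper partial colouring with colours $1,\dots,\gamma$ such that, in each block $X_i$,
\begin{itemize}
\item exactly $\min\{\gamma,\abs{Q_i}\}$ vertices of the core are coloured;
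\item the classes $Z_r$ with $r\ge c+1-\gamma$ are coloured and monochromatic, and the other exceptional vertices are uncoloured;
\item different coloured classes have different colours.
\end{itemize}
These statements hold for $\gamma=q$. Step $\gamma$ has two parts; write $r=c+1-\gamma$.

\textbf{Choosing a vertex}: Take the blocks one at a time, and recall that $\abs{Q_i}+j\le c$, where $j$ is the number of classes $Z_1,\dots,Z_j$ of $X_i$. If $\gamma\le\abs{Q_i}$, then $r>j$, and we let $x_i$ be any uncoloured vertex of $Q_i$. If $\gamma>\abs{Q_i}$ and $r>j$, we do nothing.

If $r\le j$, then $Q_i$ is fully coloured, and we apply the following operation with $\ell=r$. Give $Z_\ell$ a colour from $1,\dots,\gamma-1$ that appears neither on its neighbours outside $X_i$ nor on $Z_r,\dots,Z_{\ell-1}$. If $Z_\ell$ is light, we also require this colour to exceed $q$. There is such a colour: a light class excludes at most $0.52\Delta+j+q<c-r$ colours, and a heavy class excludes at most
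\[(c-1-\ell)+(\ell-r)<c-r=\gamma-1.\]
If another class of $X_i$ had the chosen colour, uncolour it. If that class is some $Z_{\ell'}$, then $\ell'>\ell$, and we repeat the operation for $\ell'$. If it is a vertex of the core, we call it $x_i$ and stop. In the end $Z_r,\dots,Z_j$ are all coloured, and so is all of $Q_i$ apart from $x_i$, if $x_i$ has been defined.

\textbf{Using the new colour}: For each block in which $x_i$ has been defined, call $y\in Q_i$ a \textit{candidate} if it is uncoloured, or if its colour exceeds $q$ and appears on no neighbour of $x_i$ outside $X_i$. There are at least $0.984\Delta-q-0.015\Delta\ge0.06\Delta$ candidates in $Q_i$. For $i\ne i'$, say that candidates $y\in Q_i$ and $y'\in Q_{i'}$ \textit{conflict} if they are adjacent, or if they have the same colour and $x_i$ is adjacent to $x_{i'}$. A candidate has at most $0.015\Delta$ conflicts of each kind. By Theorem~\ref{thm:Haxell} we can choose a candidate $y_i$ in each of these cores so that no two conflict. For all $i$ at once, pass the colour of $y_i$, if it has one, to $x_i$, and give $y_i$ the colour $\gamma$. As $\gamma$ was unused, the colouring remains proper, and each of these cores gains one coloured vertex. This completes step $\gamma$.

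After step $c$ every block is coloured. The steps do not depend on which vertices of $S$ are coloured, provided that no colour is used before it is introduced. So we may interrupt them twice to colour the rest of $S$.

The first interruption follows step $\gamma_1=c-\floor{5\kappa}$, when no exceptional vertex is yet coloured. By \eqref{eq:kappa}, a vertex of $S$ with at least $6\kappa$ exceptional neighbours has at most $\Delta-6\kappa<\gamma_1$ other neighbours. We greedily colour all such vertices that are still uncoloured, using colours $1,\dots,\gamma_1$.

The second follows step $\gamma_2=c-\floor{0.1\kappa}$, when no heavy class has yet been coloured. Up to that point no vertex has lost a colour from $1,\dots,q$. By Proposition~\ref{prop:random}(ii), each remaining vertex of $S$ sees at most $\Delta-1.1\kappa<\gamma_2$ colours, however its uncoloured neighbours are coloured. We colour these vertices greedily with colours $1,\dots,\gamma_2$. The remaining steps then complete a $c$-colouring of $H$.
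\end{proof}

\begin{remark}
The form of the Molloy--Reed theorem used in~\cite{CHK} says that a $(c+1)$-critical graph with $c\ge\Delta+1-k_\Delta$ has at most $\Delta+1$ vertices. This now follows for all $\Delta\ge10^8$. In that range $c>(d+1)(d+2)$, so any $c$-colouring of the rest of the graph would extend over an induced $K_{c-1}\vee(d+2)K_1$. Hence (B) holds and Theorem~\ref{thm:critical} applies. By a theorem of Gallai~\cite{Gal}, a $(c+1)$-critical graph on fewer than $5(c+1)/3$ vertices has a vertex adjacent to all others.
\end{remark}

\section{A lower bound construction without large stars}\label{sec:lower}
When $s=d+2$, the following is essentially the construction of~\cite{CHK}. For smaller $s$ we replace all but one vertex of each of their two independent sets by cliques.

\begin{proposition}\label{prop:lower}
Let $s\ge4$, $d\ge s-2$ and $\Delta\ge3d$ be integers with $g_s(d)\ge\Delta+3$. Then there is a graph $G$ with no induced $K_{1,s+1}$ such that $\Delta(G)=\Delta$, $\chi(G)=\Delta+1-d$ and $\vs_\chi(G)<\ivs_\chi(G)$.
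\end{proposition}
\begin{proof}
Put $c=\Delta-d$ and $a=\floor{d/(s-2)}$, so that $1\le a\le d/2$ and $d+a\le c$. The hypothesis on $g_s(d)$ says that $(s-1)(d+1)+(d+a)\ge c+1$. So we can partition a clique $T$ of size $c+1$ into possibly empty sets $V_1,\dots,V_{s-1}$ of size at most $d+1$ and a set $V_s$ of size $d+a$.

A \textit{gadget} consists of disjoint cliques $A_1,\dots,A_{s-1}$ of size $a$ and a vertex $u$, with no edges between them, all joined to a clique $Q$ of size $c-a$. Form $G$ from $T$ and two gadgets by joining, in each gadget, $A_i$ to $V_i$ for $i<s$, and $u$ to $V_s$.

\textbf{Degrees and stars}: A vertex of $Q$ has degree $c+(s-2)a\le\Delta$, and a vertex of $A_i$ has degree $c-1+\abs{V_i}\le\Delta$. A vertex of $T$ has degree at most $c+2a\le\Delta$, and $u$ has degree exactly $\Delta$. Every neighbourhood is a union of at most $s$ cliques, so there is no induced $K_{1,s+1}$.

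\textbf{Chromatic number}: Colour $T$ with $c+1$ colours. In each gadget, give every $A_i$ the same $a$ colours, chosen from those on $V_s$, and give $u$ a colour from $T\setminus V_s$. This leaves $c-a$ colours for $Q$, so $\chi(G)=c+1$.

\textbf{Deleting two vertices}: Delete two vertices of $V_s$. Colour the rest of $T$ with $2,\dots,c$ so that $2,\dots,a$ are used on $V_s$. Colour each $A_i$ with $1,\dots,a$, each $u$ with $1$, and each $Q$ with $a+1,\dots,c$. Thus $\vs_\chi(G)\le2$.

\textbf{Deleting an independent set}: Suppose that $U$ is independent, $\abs U\le2$, and $G-U$ is $c$-coloured. Then $U$ contains exactly one vertex of $T$, so it misses one of the gadgets. In that gadget each $A_i$ uses all $a$ colours missing from $Q$, including the colour of $u$. This colour is therefore absent from the clique $T\setminus U$, which has $c$ vertices. This is impossible, so $\ivs_\chi(G)\ge3$.
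\end{proof}

\section{Putting the bounds together}\label{sec:end}
\begin{proof}[Proof of Theorem~\ref{thm:summary}]
For a graph $G$ of maximum degree $\Delta$, write $\chi(G)=c+1$ and $d=\Delta-c\ge0$. Put $\rho=\floor{\sqrt{\Delta+2}}$.

The inequality $c\ge(d+1)(d+2)$ is equivalent to $(d+2)^2\le\Delta+2$, and hence to $\chi(G)\ge\Delta+3-\rho$. So Theorem~\ref{thm:main} gives $f(\Delta)\le\Delta+3-\rho$. On the other hand, $g_{\rho+1}(\rho-1)=(\rho+1)^2\ge\Delta+3$. Proposition~\ref{prop:lower} thus gives a graph with $\vs_\chi<\ivs_\chi$, chromatic number $\Delta+2-\rho$ and no induced $K_{1,\rho+2}$. This proves the first part. If $(s+1)(s-2)>\Delta$, then $s\ge\rho+1$, and the same graph proves the second part.

For the third part, a graph with no induced $K_{1,s+1}$ and with $d\le D$ satisfies (A). So Theorem~\ref{thm:main} gives $f_s(\Delta)\le\Delta+1-D$. Since $g_s(s-3)=(s+1)(s-2)\le\Delta$, we have $s-3\le D\le\Delta/10^4$. Moreover $g_s(D+2)\ge g_s(D+1)+s+1\ge\Delta+3$. Proposition~\ref{prop:lower} with $d=D+2$ therefore gives $f_s(\Delta)\ge\Delta-D$. If $g_s(D+1)\ge\Delta+3$, we may take $d=D+1$ instead, which gives $f_s(\Delta)\ge\Delta+1-D$.
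\end{proof}

We have not decided between the two possible values of $f_s(\Delta)$ when $g_s(D+1)\in\{\Delta+1,\Delta+2\}$, and we have not determined $f_s$ for $s<10^4$. For $f$ itself, the lower bound in the first part of Theorem~\ref{thm:summary} holds for all $\Delta\ge7$ by the same proof. It meets the bound $f(\Delta)\le\Delta$ of~\cite{ABKM} when $7\le\Delta\le13$, so only an explicit finite range is left.

\begin{question}
Is $f(\Delta)=\Delta+3-\floor{\sqrt{\Delta+2}}$ also for $14\le\Delta<10^8$?
\end{question}

Our probabilistic argument does not reach small degrees. The partition methods in the recent proofs of the Borodin--Kostochka conjecture by Wang~\cite{Wang} and by Rabern and Vlessis~\cite{RV}, which concern critical graphs with $d=1$, may be better suited to them.

\end{document}
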